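\documentclass[12pt]{article}
\usepackage{amsthm,amssymb,amsmath}

\newcommand{\A}{\mathbb A}
\newcommand{\pP}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\sO}{\mathcal O}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Exc}{Exc}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}

\theoremstyle{plain}
 \newtheorem{theorem}{Theorem}
 \newtheorem{add}{Addendum}
 \newtheorem{cor}{Corollary}
 \newtheorem{lemma}{Lemma}
 \newtheorem*{mlemma}{Main Lemma}
\theoremstyle{definition}
 \newtheorem{df}{Definition}
\theoremstyle{remark}
 \newtheorem*{exa}{Example}
 \newtheorem*{que}{Question}
 \newtheorem*{cau}{Caution}

\newcommand{\step}[1]{\paragraph{{\sc Step #1:}}}

\title{FLIPS AS TRACES OF DIRECTED FLOPS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
To a klt pair $(X,B)$ of dimension $d$ with a rational boundary we
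attach a klt pair of dimension $d+1$ with trivial log canonical class,
which contains $X$ as a prime divisor $D$. We prove that the sequences
of log flips of $(X,B)$, finite or infinite, correspond bijectively to
the sequences of $D$-flops of the new pair. Hence termination of
directed flops in dimension $d+1$ implies termination of all such flips
in dimension $d$, whatever the Kodaira dimension. The ambient varieties
have projective completions for flips with ample scaling, but the
natural completions are not projective in general.
\end{abstract}

\bigskip
Shokurov \cite{Sh} proposed to replace termination of all log flips by
termination of {\em ordered\/} ones, which are flops for an auxiliary
boundary. This route has now led to minimal models in every dimension
\cite{BCHM} \cite{O1} \cite{HW}. Termination of arbitrary flips is known
for projective lc $4$-folds with rational boundary \cite{O2}, for klt
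pairs with big boundary \cite{Ha}, and for sequences that start from a
Gorenstein terminal variety of dimension $\le 6$ \cite{Ji}. By \cite{La}
it would follow from the ascending chain condition for minimal log
discrepancies.

The aim of this work was termination in all dimensions, and we fall
short of it. We prove no new case of the conjecture. What we prove is a
reduction: {\em every\/} sequence of klt flips with rational boundary is
cut out on a divisor by a sequence of flops, directed by that divisor, in
one dimension more. Birkar \cite{B}, together with \cite{HMX}, goes the
other way for projective pairs: termination in lower dimensions gives
termination for pairs with effective log canonical divisor. The flips
in our reduction need no effectivity or pseudo-effectivity.

For a single flip the idea is old. It is folklore that a flip becomes a
flop on the total space of the canonical bundle. The graded algebra that
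we use is that of Reid \cite{R} and Thaddeus \cite{Th}, and our ambient
varieties are close to the birational cobordisms of W{\l}odarczyk
\cite{W}. The point added here is that the construction can be iterated
along an arbitrary sequence, starting from one fixed variety, once
projectivity is given up, and that it then accounts for all directed
flops.

The base field is algebraically closed of characteristic $0$. Varieties
are separated, but need not be complete or quasi-projective. We use the
terminology of \cite{KM}, except that $a(E,X,B)$ denotes the {\em log\/}
discrepancy. A {\em log flip\/} of a pair $(X,B)$ is a diagram
$$
X\stackrel{f}{\longrightarrow}Z\stackrel{f^+}{\longleftarrow}X^+
$$
of proper birational morphisms of normal varieties such that $f$ is not
an isomorphism, $f^+$ is small, and both $-(K_X+B)$ and $K_{X^+}+B^+$
are $\Q$-Cartier and ample$/Z$. Here $B^+$ is the birational transform
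of $B$. Divisorial contractions are included, and $f$ need not be
extremal. Let $D$ be a $\Q$-Cartier divisor on a pair $(T,\Delta)$. A
{\em $D$-flop\/} is a similar diagram $T\to Y\leftarrow T^+$ in which
both morphisms are small, $K_T+\Delta\equiv 0/Y$, and both $-D$ and
$D^+$ are $\Q$-Cartier and ample$/Y$. For effective $D$ we speak of
{\em directed flops\/}.

\begin{theorem}\label{main}
Let $(X,B)$ be a klt pair of dimension $d$ with a $\Q$-boundary $B$.
There exist a klt pair $(T,\Delta)$ of dimension $d+1$ with
$K_T+\Delta\sim_\Q0$, and a $\Q$-Cartier prime divisor $D\cong X$ on
$T$, with the following property. Restriction to the birational
transforms $D_i$ of $D$ is a bijection between the sequences of
$D$-flops
$$
T=T_0\dashrightarrow T_1\dashrightarrow T_2\dashrightarrow\cdots
$$
and the sequences of log flips
$$
X=X_0\dashrightarrow X_1\dashrightarrow X_2\dashrightarrow\cdots
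$$
of the same length, finite or infinite. In particular, $D_i\cong X_i$.
\end{theorem}

\begin{add}\label{sing}
If $B=0$, we can take $\Delta=0$ and $K_T\sim0$, and all $T_i$ are
Gorenstein and canonical. If moreover $X$ is terminal, so are all $T_i$.
If $X$ is nonsingular, $T$ is the total space of its canonical bundle
and $D$ is the zero section.
\end{add}

\begin{add}\label{ext}
If $X$ is $\Q$-factorial and the log flips are extremal, then all $T_i$
are $\Q$-factorial and the flops are extremal.
\end{add}

\begin{add}\label{compl}
If $X$ is complete, the flops extend to $D$-flops of complete klt pairs
$(P_i,\Delta_i)$, where $P_i=T_i\sqcup D_\infty$ and $D_\infty\cong X$
is a divisor which no flop touches. If $X$ is projective, so is $P_0$.
\end{add}

\begin{que}
Is there an analogue of Theorem~\ref{main} for real boundaries?
\end{que}

\begin{cor}\label{term}
Termination of directed klt flops in dimension $d+1$ implies termination
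of all klt log flips with $\Q$-boundaries in dimension $d$. For complete
pairs it is enough to assume the former for complete varieties. For
terminal varieties without boundary it is enough to assume it for
Gorenstein terminal varieties with trivial canonical class.
\end{cor}

\begin{proof}
By Theorem~\ref{main} and Addenda~\ref{sing} and \ref{compl}.
\end{proof}

\begin{cor}
The following statements are equivalent:
\begin{description}
\item{\rm (1)}
every sequence of flips that starts from a projective $\Q$-factorial
terminal $d$-fold is finite;
\item{\rm (2)}
for every nonsingular projective $d$-fold $W$, every sequence of flops
of the total space of $\omega_W$, directed by the zero section, is
finite.
\end{description}
\end{cor}

\begin{proof}
By Theorem~\ref{main} and Addendum~\ref{sing}, (2) is (1) for
nonsingular varieties. Let $X$ be as in (1) and let $W\to X$ be a
projective resolution. A finite sequence of flips and divisorial
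contractions leads from $W$ to a minimal model $X'/X$ \cite{BCHM}. Since
$X$ is terminal, $X'\to X$ is small by the negativity lemma. Since $X$
is $\Q$-factorial, $X'=X$. So an infinite sequence from $X$ gives one
from $W$.
\end{proof}

\begin{cau}
For $0<\varepsilon\ll1$, the flops of Theorem~\ref{main} are log flips
of the klt pair $(T,\Delta+\varepsilon D)$. They satisfy the numerical
conditions of \cite[Definition~2]{Sh} with $H=-D$ and constant level
$\varepsilon$. In this sense every sequence of flips is the trace of an
ordered one. However, $T_i$ is not complete, and $K_{P_i}+\Delta_i$ is
not nef. The known theorems on termination with scaling therefore do not
apply. By the next result, $P_i$ need not even be projective.
\end{cau}

\begin{theorem}\label{proj}
Let $X_0\dashrightarrow\dots\dashrightarrow X_N$ be small log flips of
projective varieties as in Theorem~\ref{main}, with flipping
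contractions $f_i\colon X_i\to Z_i$. Write $H_i$ for the transform on
$X_i$ of a $\Q$-divisor $H$ on $X_0$.
\begin{description}
\item{\rm (1)}
Suppose that there are an ample $H$ and rational numbers
$\lambda_0>\dots>\lambda_{N-1}>0$ such that each
$K_{X_i}+B_i+\lambda_iH_i$ is $\Q$-linearly equivalent to the pullback
of an ample $\Q$-divisor on $Z_i$. Then $P_N$ is projective.
\item{\rm (2)}
If $P_N$ is projective, there is an ample $H$ such that
$K_{X_N}+B_N+H_N$ is ample.
\end{description}
\end{theorem}

\begin{exa}
Consider the convex pentagon with vertices
$$
p_1=(0,3),\quad p_2=(2,2),\quad p_3=(1,0),\quad
p_4=(-1,0),\quad p_5=(-2,2).
$$
Let a $3$-dimensional torus act on $\A^{22}$ with the weights $(p_j,1)$,
taken with multiplicities $2,2,8,8,2$. The diagonals cut the pentagon
into chambers. Every weight is repeated, so the quotients for these
chambers are projective $\Q$-factorial toric varieties, isomorphic in
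codimension $1$. Their ample cones are the cones over the chambers
\cite[Chapters~14--15]{CLS}. The class $-K$ is the sum of the weights,
and it lies over the point $o=(0,7/11)$.

Let $X_1$ correspond to the central chamber. Let $X_0$ and $X_2$
correspond to the adjacent triangles with vertex $p_3$ and $p_5$
respectively. The point $o$ lies on the side of $X_0$ of the line
$p_2p_4$, and on the side of $X_1$ of the line $p_1p_4$. Thus
$X_0\dashrightarrow X_1\dashrightarrow X_2$ are extremal flips. The first
coordinate vanishes on $K$, is positive on the ample cone of $X_0$, and
is negative on that of $X_2$. Hence $K_{X_2}+H_2$ is never ample for an
ample $H$, and $P_2$ is not projective.
\end{exa}

We turn to the construction. Let $F$ be the function field of $X$. Fix a
rational $d$-form $\omega\ne0$, and put $K=\dv\omega$ on every normal
model of $F$. Fix a positive integer $m$ such that $mB$ is integral,
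with $m=1$ if $B=0$. Let $t$ be a variable. All varieties of dimension
$d+1$ below are models of $F(t)$, and isomorphisms between them respect
this field.

\begin{df}
For a klt pair $(X,B)$ with function field $F$ and with integral $mB$,
put $L=m(K_X+B)$ and
$$
\pi\colon T(X)=\Spec_X\bigoplus_{k\ge0}\sO_X(-kL)\,t^k\longrightarrow X.
$$
The {\em zero section\/} $D\cong X$ is given by the ideal of terms of
positive degree. We put
$$
\Delta=\pi^*B+\Bigl(1-\frac1m\Bigr)D.
$$
\end{df}

Over the nonsingular locus $X_{\rm reg}$, the variety $T(X)$ is the
total space of the line bundle $\sO(L)$. Pullbacks of Weil divisors are
defined there and extended by closure.

\begin{lemma}\label{cone}
The variety $T=T(X)$ is normal, and $T\setminus\pi^{-1}X_{\rm reg}$ has
codimension $\ge2$. Moreover:
\begin{description}
\item{\rm (1)}
$D$ is $\Q$-Cartier, $D\sim\pi^*L$, and $m(K_T+\Delta)=-\dv t$, where
$K_T=\dv(\omega\wedge dt/t)$;
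\item{\rm (2)}
$(T,\pi^*B+cD)$ is klt for $0\le c<1$;
\item{\rm (3)}
if $B=0$ and $X$ is terminal, then $T$ is terminal.
\end{description}
\end{lemma}

\begin{proof}
Locally on $X$ we have $rL=\dv h$ for some $r>0$ and $h\in F$. Let
$\widetilde X$ be the normalization of $X$ in $F(y)$, where $y^r=h$, and
let $G$ be the Galois group. The cover is \'etale over $X_{\rm reg}$,
and $\dv y$ is the pullback of $L$. Put $s=yt$, and let $G$ fix $t$. A
term $bs^k$ with $b\in\sO_{\widetilde X}$ is invariant exactly when
$by^k\in F$. The functions $by^k$ so obtained are the sections of
$\sO_X(-kL)$. Therefore
\begin{equation}\label{quot}
T=(\widetilde X\times\A^1_s)/G,
\end{equation}
and the quotient map is \'etale in codimension $1$. This gives normality
and the statement on codimension. It also gives (2): the corresponding
pair on $\widetilde X\times\A^1$ is klt, as one sees on the product of a
log resolution with $\A^1$, and we apply \cite[Proposition~5.20]{KM}.

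Over $X_{\rm reg}$, and hence everywhere,
$$
\dv t=D-\pi^*L,\qquad K_T=\pi^*K_X-D.
$$
These formulas give (1).

For (3), let $Q$ be an exceptional divisor over $T$. If its center meets
$\pi^{-1}X_{\rm reg}$, then $a(Q,T,0)\ge2$. Otherwise
$\ord_Q|_F=n\ord_E$, where $n\ge1$ and $E$ is exceptional over $X$. Take
a nonsingular model $X'$ with the divisor $E$ on it, and let $z$ be an
equation of $E$ at its generic point. Write $\omega=z^e\eta$, where
$\eta$ has a simple pole along $E$. Over the generic point of $E$, the
form $\eta\wedge dt/t$ on $X'\times\pP^1$ has only log poles, along a
normal crossing divisor. So
$1+\ord_Q(\omega\wedge dt/t)\ge ne$. Since $K_T+D=\pi^*K_X$,
$$
a(Q,T,0)\ge a(Q,T,D)\ge n\bigl(e-\ord_EK_X\bigr)=n\,a(E,X,0)>1.
$$
\end{proof}

\begin{mlemma}
Let $X\stackrel{f}{\to}Z\stackrel{f^+}{\leftarrow}X^+$ be a log flip of
$(X,B)$. There is a $D$-flop
$$
T(X)\stackrel{g}{\longrightarrow}Y\longleftarrow Y^+
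$$
such that:
\begin{description}
\item{\rm (1)}
$\Exc g=\Exc f\subset D$, and $g$ restricts on $D$ to $f$;
\item{\rm (2)}
$Y^+$ contains $T(X^+)$ as an open subset; and
\item{\rm (3)}
the zero section of $T(X^+)$ is closed in $Y^+$, and it is the
birational transform $D^+$ of $D$.
\end{description}
\end{mlemma}

\begin{proof}[Proof-Construction]
For $k\in\Z$ put $R_k=f_*\sO_X(-kL)\subset F$. The constructions below
commute with restriction to open subsets of $Z$, so we suppose that $Z$
is affine. Put $L_Z=f_*L$ and $L^+=m(K_{X^+}+B^+)$.

\step1 {\em Negative degrees.\/}
For $j\ge0$,
\begin{equation}\label{neg}
R_{-j}=\sO_Z(jL_Z)=f^+_*\sO_{X^+}(jL^+).
\end{equation}
Indeed, let $\dv b+jL_Z\ge0$ on $Z$. The divisor $\dv b+jL$ on $X$ is
anti-nef$/Z$ and has effective image. So it is effective by the
negativity lemma \cite[Lemma~3.39]{KM}. This gives the first equality.
The second one holds because $f^+$ is small. In particular,
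$\bigoplus_{j\ge0}R_{-j}$ is finitely generated and its $\Proj$ is
$X^+$.

\step2 {\em Contraction.\/}
Since $-L$ is ample$/Z$, the algebra $\bigoplus_{k\ge0}R_kt^k$ is normal
and finitely generated. Let $Y$ be its spectrum. This is the relative
cone over $X/Z$, and the natural map $g\colon T(X)\to Y$ is the usual
contraction onto a cone. It is proper, it maps $T(X)\setminus D$
isomorphically onto the complement of the vertex section $Z\subset Y$,
and it restricts to $f$ on $D$. It is also an isomorphism over the open
subset of $Z$ over which $f$ is one. This gives (1).

The set $\Exc f$ has codimension $\ge2$ in $T(X)$, so $g$ is small even
if $f$ is divisorial. The divisor $-D\sim-\pi^*L$ is ample$/Y$, because
$\pi$ is affine and $-L$ is ample$/Z$.

\step3 {\em Flop.\/}
Put $D_Y=g_*D$. As $g$ is small,
$$
\sO_Y(jD_Y)=g_*\sO_{T(X)}(jD)=\bigoplus_{k\ge-j}R_kt^k .
$$
With a variable $u$ to mark the degree $j$, the divisorial algebra of
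$D_Y$ is
$$
\mathcal S=\bigoplus_{j\ge0}\ \bigoplus_{k\ge-j}R_k\,t^ku^j .
$$
It is generated over $\sO_Y$ by $u$ and by the elements
$$
\sigma_b=b\,t^{-j}u^j,\qquad b\in R_{-j},\quad j>0 .
$$
So it is finitely generated by Step~1. By \cite[Lemma~6.2]{KM},
$Y^+=\Proj\mathcal S$ is normal and small over $Y$, and $D^+$ is
$\Q$-Cartier and ample$/Y$. By Lemma~\ref{cone}, (1), this is a
$D$-flop.

\step4 {\em Neighborhood of $D^+$.\/}
Take $0\ne b\in R_{-j}$ with $j>0$. The coordinate ring of the chart
$\{\sigma_b\ne0\}\subset Y^+$ is
$$
\bigoplus_{e\ge0}\Bigl(\bigcup_{l\ge0}b^{-l}R_{e-jl}\Bigr)t^e .
$$
Each union is increasing, and $e-jl\le0$ for large $l$. By (\ref{neg})
the union is therefore $\Gamma(X^+_b,\sO(-eL^+))$, where
$X_b^+=\{b\ne0\}$ is the affine chart of
$X^+=\Proj\bigoplus R_{-j}$. Thus the chart $\{\sigma_b\ne0\}$ is
$T(X_b^+)$. The sets $X_b^+$ cover $X^+$, and so the union of our charts
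is $T(X^+)$. This proves (2).

At a point of $Y^+\setminus T(X^+)$ all $\sigma_b$ vanish, hence the
remaining generator $u$ does not. But $u$ is the canonical section of
$\sO(D^+)$. It vanishes at the generic point of $D^+$, and so on all of
$D^+$. Hence the closed set $D^+$ lies in $T(X^+)$. It coincides with
the zero section over the locus where $f$ is an isomorphism, and both
are prime divisors. This proves (3).
\end{proof}

The closed set $Y^+\setminus T(X^+)$ is what the flip leaves behind. By
(3) it is disjoint from the new zero section, and so it will not obstruct
the next flop.

\begin{proof}[Proof-Construction of Theorem~\ref{main} and the Addenda]
Put $T_0=T(X)$. By Lemma~\ref{cone} the pair $(T_0,\Delta)$ and the
divisor $D$ are as stated. We maintain the following condition:
\begin{description}
\item{$(*)$}
$T_i$ is a normal variety which contains $T(X_i)$ as an open subset, and
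the zero section $D_i$ is closed in $T_i$.
\end{description}

\step1 {\em From a flip to a flop.\/}
Let $X_i\dashrightarrow X_{i+1}$ be a log flip with contraction $f$, and
let $T(X_i)\stackrel{g}{\to}Y\leftarrow Y^+$ be given by Main Lemma. By
$(*)$ the set $N=\Exc f\subset D_i$ is closed in $T_i$. The three
varieties $T(X_i)$, $Y$, $Y^+$ have the common open subset
$T(X_i)\setminus N$. Glue each of them to $T_i\setminus N$ along this
subset. We get a diagram
$$
T_i\longrightarrow\widehat Y\longleftarrow T_{i+1}
$$
of normal integral schemes of finite type. Over $Y$ it is the diagram of
Main Lemma, and over $T_i\setminus N$ it consists of isomorphisms. So
both morphisms are proper and small, and $-D_i$ and $D_{i+1}$ are
relatively ample.

The diagonal of $\widehat Y$ is the image of the diagonal of $T_i$ under
the proper map $T_i\times T_i\to\widehat Y\times\widehat Y$, and so it
is closed. Thus $\widehat Y$ is separated, and so is $T_{i+1}$. Condition
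$(*)$ for $T_{i+1}$ follows from (2) and (3) of Main Lemma, since the
zero section is closed in both $Y^+$ and $T_i\setminus N$.

All maps $T_0\dashrightarrow T_i$ are isomorphisms in codimension $1$.
So $m(K_{T_i}+\Delta_i)=-\dv t$ for every $i$, and the pairs
$(T_i,\Delta_i)$ have the same log discrepancies. In particular, they
are klt, and our diagram is a $D$-flop. Its restriction to the zero
sections is the given log flip.

\step2 {\em From a flop to a flip.\/}
Suppose $(*)$, and let $g'\colon T_i\to Y'$ be the contraction of any
$D$-flop. Every contracted curve is negative on $D_i$ and so lies in
$D_i=X_i$. Let $f\colon X_i\to Z$ be the contraction in the Stein
factorization of $g'|_{D_i}$. It is birational because $g'$ is small,
and it is not an isomorphism. The divisor
$-m(K_{X_i}+B_i)\sim_\Q-D_i|_{D_i}$ is ample$/Z$.

The log canonical algebra of the klt pair $(X_i,B_i)$ over $Z$ is
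finitely generated \cite[Theorem~1.2]{BCHM}; this question is local on
$Z$. By the first equality in (\ref{neg}) and \cite[Lemma~6.2]{KM}, its
$\Proj$ is a log flip of $f$. Apply Step~1 to this flip. The two
birational contractions $T_i\to\widehat Y$ and $g'$ contract the same
curves, so they coincide by the rigidity lemma. A $D$-flop is determined
by its contraction \cite[Lemma~6.2]{KM}. Hence the given flop is the one
constructed in Step~1.

Steps~1 and 2 are inverse to each other, and Theorem~\ref{main} follows
by induction on $i$.

\step3 {\em Addendum~\ref{sing}.\/}
If $B=0$, then $m=1$, $\Delta=0$ and $K_{T_i}\sim0$. A klt variety with
Cartier canonical divisor is Gorenstein and canonical. If $X$ is
terminal, so is $T_0$ by Lemma~\ref{cone}, (3). Then so are all $T_i$,
which have the same prime divisors and the same log discrepancies. The
last statement holds by definition.

\step4 {\em Addendum~\ref{ext}.\/}
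Every Weil divisor on $T(X_i)$ is linearly equivalent to $\pi^*A$ for a
Weil divisor $A$ on $X_i$. So $T_0$ is $\Q$-factorial. Let $M$ be a
$\Q$-Cartier Weil divisor on $T_i$, with $M\sim\pi^*A$ on $T(X_i)$. The
divisor $A$ is $\Q$-Cartier, by restriction to the zero section. Since
$f$ is extremal, $A+cL\equiv0/Z$ for some $c\in\Q$. By the base point
free theorem, $A+cL\sim_\Q0$ locally over $Z$. Hence $M+cD_i$ is the
pullback of a $\Q$-Cartier divisor on $\widehat Y$. Therefore the
flopping contraction is extremal, and the transform of $M$ on $T_{i+1}$
is $\Q$-Cartier.

\step5 {\em Addendum~\ref{compl}.\/}
Glue $T(X)$ to $\Spec_X\bigoplus_{k\le0}\sO_X(-kL)t^k$ along the
complements of the zero sections. Call the result $P_0$, and let
$D_\infty\cong X$ be the second zero section. As in (\ref{quot}),
locally over $X$ we have $P_0=(\widetilde X\times\pP^1)/G$. So $P_0/X$
is proper, $D$ is ample$/X$, and $(P_0,\Delta)$ is klt. On $P_0$,
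$$
m(K_{P_0}+\Delta)=-\dv t-(m+1)D_\infty .
$$
The gluing in Step~1 uses only $(*)$, and so it applies to $P_i$ in
place of $T_i$. It preserves completeness and changes nothing near
$D_\infty$. The displayed formula persists, and it shows that the flops
are crepant.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{proj}]
For a $\Q$-divisor $H$ on $X_0$ and $\tau\in\Q$, let $M_\tau$ denote the
divisor $\pi^*H+\tau D$ on $P_0$, and also its transform on any $P_i$.
Put $L_i=m(K_{X_i}+B_i)$. By Lemma~\ref{cone},
\begin{equation}\label{res}
M_\tau\sim_\Q\pi^*(H_i+\tau L_i)\quad\text{on }T(X_i).
\end{equation}

(1) Put $\tau_i=1/(m\lambda_i)$; these numbers increase. The divisor
$M_\tau$ is ample on $P_0$ for $0<\tau\ll1$. Suppose that $M_\tau$ is
ample on $P_i$ for some $\tau<\tau_i$. Then
$$
M_{\tau_i}=M_\tau+(\tau_i-\tau)D_i
$$
is nef, because its restriction to $D_i$ is nef by (\ref{res}). Let
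$P_i\to\widehat Y$ be the flopping contraction. Again by (\ref{res}),
$M_{\tau_i}$ is the pullback of a $\Q$-Cartier divisor $M'$ on
$\widehat Y$, and $M'$ is ample on the image $Z_i$ of $D_i$.

If a subvariety $V\subseteq\widehat Y$ is not contained in $Z_i$, then
$M_{\tau_i}$ is nef and big on its birational transform. So $M'$ has
positive degree on every subvariety, and it is ample by the
Nakai--Moishezon criterion. Since $D_{i+1}$ is ample$/\widehat Y$, the
divisor $M_{\tau_i+\varepsilon}$ is ample on $P_{i+1}$ for
$0<\varepsilon\ll1$. We conclude by induction.

(2) The class group of $P_N$ is that of $P_0$. So an ample Cartier
divisor on $P_N$ is linearly equivalent to $M_\tau$ for some Weil
divisor $H$ on $X_0$ and some integer $\tau$. A general fiber of
$P_0\to X_0$ is untouched by the flops, so $\tau>0$. The restriction to
$D_\infty\cong X_0$ shows that $H$ is ample. By (\ref{res}), the
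restriction to $D_N\cong X_N$ shows that $H_N+\tau L_N$ is ample. The
divisor $H/(m\tau)$ is the required one.
\end{proof}

\begin{thebibliography}{BCHM}

\bibitem[B]{B} C.~Birkar, Ascending chain condition for log canonical
thresholds and termination of log flips, Duke Math. J. 136 (2007).

\bibitem[BCHM]{BCHM} C.~Birkar, P.~Cascini, C.~Hacon, J.~McKernan,
Existence of minimal models for varieties of log general type,
J. Amer. Math. Soc. 23 (2010), 405--468.

\bibitem[CLS]{CLS} D.~Cox, J.~Little, H.~Schenck, Toric varieties,
Amer. Math. Soc., 2011.

\bibitem[HMX]{HMX} C.~Hacon, J.~McKernan, C.~Xu, ACC for log canonical
thresholds, Ann. of Math. 180 (2014).

\bibitem[HW]{HW} C.~Hacon, P.~Wang, Termination of the K\"ahler MMP with
scaling, arXiv:2611.29683.

\bibitem[Ha]{Ha} K.~Hashizume, Full termination of MMP for klt pairs
with big boundaries, arXiv:2609.33679.

\bibitem[Ji]{Ji} Y.~Ji, Termination in codimension three for flips of
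terminal varieties with difficulty zero, arXiv:2612.32228.

\bibitem[KM]{KM} J.~Koll\'ar, S.~Mori, Birational geometry of algebraic
varieties, Cambridge Univ. Press, 1998.

\bibitem[La]{La} A.~Landi, Minimal log discrepancies are lower
semicontinuous and bounded, arXiv:2611.30971.

\bibitem[O1]{O1} OpenAI, Minimal models and Mori fibre spaces for
generalized log canonical $\Q$-pairs, preprint, 2026,
github.com/openai/math.

\bibitem[O2]{O2} OpenAI, Termination for projective log canonical
fourfolds with rational boundary, preprint, 2026,
github.com/openai/math.

\bibitem[R]{R} M.~Reid, What is a flip?, lecture notes, Utah, 1992.

\bibitem[Sh]{Sh} V.V.~Shokurov, Letters of a bi-rationalist VII. Ordered
termination, Proc. Steklov Inst. Math. 264 (2009).

\bibitem[Th]{Th} M.~Thaddeus, Geometric invariant theory and flips,
J. Amer. Math. Soc. 9 (1996).

\bibitem[W]{W} J.~W{\l}odarczyk, Birational cobordisms and factorization
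of birational maps, J. Algebraic Geom. 9 (2000).

\end{thebibliography}

\end{document}
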